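\documentclass[amsmath,amssymb,preprint,nofootinbib]{revtex4-1}
\usepackage{slashed}
\newcommand{\BR}{\mathrm{BR}}
\newcommand{\mb}{\bar m}

\begin{document}

\title{Neutrino-mass bounds on lepton-number-violating decays of heavy flavors in the Higgs triplet model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the complete tree-level rate of the lepton-number-violating decay $t\to b\ell^+\ell^+W^-$ in the Higgs triplet model, and bound it over the scalar masses and the triplet vacuum expectation value (VEV). Neutrino, $H^+$ and $H^{++}$ exchange add up to a single expression proportional to the neutrino mass matrix. If both charged scalars are heavier than the top quark, $H^{++}$ exchange can only lower the rate. The flavor-summed branching ratio is then below $2.9\times10^{-30}(\mb/\mathrm{eV})^2$, where $\mb^2$ is the sum of the squared neutrino masses. A resonant scalar makes the largest rate linear in $\mb$. For $m_{H^{++}}\geq m_t-m_W$, with any $H^+$ mass and any VEV, the branching ratio is below $8.2\times10^{-15}\,\mb/\mathrm{eV}$. These bounds replace the earlier estimate of $10^{-7}$--$10^{-8}$. We also bound the decays through an on-shell $H^{++}$, and lower the corresponding limits on $\tau^-\to\ell^+M_1^-M_2^-$ by ten orders of magnitude.
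\end{abstract}

\maketitle

\section{Introduction}

Neutrinos have mass, and whether that mass violates lepton number is still unknown. In the Higgs triplet model (HTM) it does: a scalar triplet with Yukawa couplings $h_{ij}$ and VEV $v_\Delta$ gives Majorana masses through the type-II seesaw mechanism \cite{TypeII}. The charged members of the triplet, $H^\pm$ and $H^{\pm\pm}$, then take part in lepton-number-violating (LNV) processes. Top quark decays into same-sign dileptons are one such process. They were proposed as a probe of heavy Majorana neutrinos \cite{BarShalom,topN}, and ATLAS and CMS have now searched for them, with limits on branching ratios down to a few times $10^{-6}$ \cite{LHCtop}.

Within the HTM, the decays $t\to b\ell_i^+\ell_j^+W^-$ and $\tau^-\to\ell^+M_1^-M_2^-$ ($M_{1,2}=\pi,K$) were studied by Quintero \cite{Quintero}. He kept the $H^{\pm\pm}$ diagram and set $h_{ij}$ and $v_\Delta$ at their separate upper limits. This gave top branching ratios of up to $10^{-7}$--$10^{-8}$, reduced to $10^{-11}$ in the $ee$ channel by neutrinoless double beta decay. We know of no later calculation of this top decay in the HTM.

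Several related facts are known. The product $h_{ij}v_\Delta$ is a neutrino mass, so $H^{\pm\pm}$ exchange is negligible beside neutrino exchange in double beta decay \cite{dbd}. The two exchanges cancel at high energy in $\ell^-\ell^-\to W^-W^-$ \cite{inverse}. On the other hand, pair-produced triplet scalars violate lepton number at an unsuppressed rate in the window of $v_\Delta$ where their leptonic and bosonic widths are comparable \cite{window,Chiang}. Their total width is smallest there, and is linear in the neutrino mass \cite{Chiang}.

These facts show that rescaling the result of Ref.~\cite{Quintero} is not enough. In top decay the omitted diagrams are at least as important as the one kept, and a very narrow scalar can go on shell. Here we obtain the complete amplitude, give its Dalitz integrals in closed form for a heavy $H^{++}$, and derive bounds that include the resonances. They are collected in Table~\ref{tab:bounds}.

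Section~\ref{sec:model} fixes the couplings and widths. Section~\ref{sec:decays} treats the $\tau$ and top decays, and Sec.~\ref{sec:conc} concludes. Elementary integrals are done in the Appendix.

\section{The Higgs triplet model}\label{sec:model}

We write the triplet and its Yukawa interaction as
\begin{equation}
\Delta=\begin{pmatrix}\Delta^+/\sqrt2&-H^{++}\\ \Delta^0&-\Delta^+/\sqrt2\end{pmatrix},\qquad
\mathcal L_Y=-h_{ij}\,\psi_{iL}^T\,\mathcal C\,i\sigma_2\Delta\,\psi_{jL}+\text{h.c.},
\end{equation}
with $\langle\Delta^0\rangle=v_\Delta/\sqrt2$. Let $v=2m_W/g$ and $\sin\beta=\sqrt2v_\Delta/v$. The $\rho$ parameter requires $\sin^2\beta<10^{-3}$. In the unitary gauge $\Delta^+=\cos\beta\,H^+$, and the charged doublet field is $-\sin\beta\,H^+$. With $D_\mu=\partial_\mu-igW^a_\mu T^a+\dots$, the scalar interactions we need are
\begin{align}
\mathcal L\supset{}&-h_{ij}\big(\Delta^0\nu_i\nu_j-\sqrt2\,\Delta^+\nu_i\ell_j+H^{++}\ell_i\ell_j\big)
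+\frac{g^2v_\Delta}{\sqrt2}H^{--}W^+_\mu W^{+\mu}\nonumber\\
&+igW^+_\mu\big(H^{--}\partial^\mu\Delta^+-\Delta^+\partial^\mu H^{--}\big)
-\frac{\sqrt2\,m_t}{v}\tan\beta\,V_{tb}^*H^-\bar bP_Rt+\text{h.c.},\label{eq:L}
\end{align}
where $\nu_i\ell_j$ means $\nu_{iL}^T\mathcal C\ell_{jL}$. The neutrino mass matrix is
\begin{equation}\label{eq:mnu}
m_{ij}=\sqrt2\,h_{ij}v_\Delta=h_{ij}\,v\sin\beta,\qquad \mb^2\equiv\sum_{i,j}|m_{ij}|^2=\sum_km_{\nu_k}^2 .
\end{equation}
Oscillation data give $\mb\gtrsim0.05$ eV. Together with the KATRIN limit \cite{KATRIN}, they give $|m_{ij}|\lesssim0.45$ eV for every flavor pair and $\mb\lesssim0.78$ eV.

Denote the masses of $H^+$ and $H^{++}$ by $m_+$ and $m_{++}$, both far above $m_\tau$. Their widths have the form \cite{Fileviez}
\begin{align}
\Gamma_+&=\frac{m_+}{8\pi v^2}\big(\mb^2\cot^2\beta+\mu_+^2\tan^2\beta\big)+\Gamma'_+,\label{eq:G1}\\
\Gamma_{++}&=\frac{m_{++}}{8\pi v^2}\Big(\frac{\mb^2}{\sin^2\beta}+\mu_{++}^2\sin^2\beta\Big)+\Gamma'_{++}.\label{eq:G2}
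\end{align}
The first terms are the decays into $\ell^+\bar\nu$ and $\ell^+\ell^+$. The second terms collect the modes induced by $v_\Delta$, and define the mass scales $\mu_+$ and $\mu_{++}$. The remainders $\Gamma'\geq0$ are mainly cascades within the triplet. The mode $H^+\to\tau^+\nu$ alone gives $\mu_+\geq m_\tau$. Hence, for every $v_\Delta$,
\begin{equation}\label{eq:AMGM}
\frac{\Gamma_+}{m_+}\geq\frac{\mb\,m_\tau}{4\pi v^2},\qquad
\sin^2\beta\;\BR(H^{++}\to\ell^+\ell^+)\leq\frac{\mb}{2\mu_{++}} .
\end{equation}

To bound $\mu_{++}$, consider $H^{++}\to W^{+*}W^{+*}\to4$ fermions. Counting colors, there are nine light doublets. We keep the 36 pairs of distinct doublets, which are free of identical-fermion interference:
\begin{equation}
\Gamma_{4f}\geq36\Big(\frac{g^2}{48\pi^2}\Big)^2\frac{g^2m_W^2\sin^2\beta}{16\pi m_{++}^3}
\int dq_1^2dq_2^2\,\frac{\lambda_q^{1/2}(\lambda_q+12q_1^2q_2^2)}{\prod_k|q_k^2-m_W^2+im_W\Gamma_W|^2}.
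\end{equation}
Here $\lambda_q=\lambda(m_{++}^2,q_1^2,q_2^2)$ is the K\"all\'en function. For $m_{++}^2\leq2m_W^2$ each factor in the denominator is at most $m_W^4$, up to $O(\Gamma_W^2)$. The numerator integrates to $m_{++}^{10}/20$, as one finds by setting $q_1^2=xy\,m_{++}^2$ and $q_2^2=(1-x)(1-y)m_{++}^2$. Thus
\begin{equation}\label{eq:mu}
\mu_{++}\geq\frac{g^2\,m_{++}^3}{\sqrt{640}\,\pi^2m_W^2}\qquad(m_{++}\leq\sqrt2\,m_W).
\end{equation}
The numerator divided by $m_{++}^4$ increases with $m_{++}$ at fixed $q_k^2$. The bound at one mass therefore holds at all larger masses.

The $Z$ width requires $m_{++}\gtrsim43$ GeV for any decay mode, and LHC Run-I data require $m_{++}\gtrsim84$ GeV when diboson decays dominate \cite{Kanemura}. We impose no other collider limit, since doing so could only strengthen our bounds. Our inputs are $m_t=172.5$ GeV, $m_W=80.37$ GeV and $v=246.22$ GeV.

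\section{LNV heavy flavor decays at fixed neutrino mass}\label{sec:decays}

Both decays contain the subprocess $W^+_\mu(q)W^+_\nu(q')\to\ell_i^+(k)\ell_j^+(k')$ \cite{inverse}. From Eqs.~(\ref{eq:L}) and (\ref{eq:mnu}), its amplitude is $\frac12g^2m_{ij}T^{\mu\nu}$, with
\begin{equation}\label{eq:T}
T^{\mu\nu}=\bar u(k)\bigg[\frac{\gamma^\mu\gamma^\nu}{(k'-q')^2}+\frac{\gamma^\nu\gamma^\mu}{(k-q')^2}+\frac{4g^{\mu\nu}}{(k+k')^2-m_{++}^2}\bigg]P_L\,v(k').
\end{equation}
The first two terms are neutrino exchange and the third is $H^{++}$ exchange. As a check on their relative sign, for massless leptons the contraction with $q_\mu q'_\nu$ tends to $(-1-1+2)\,\bar uP_Lv=0$ at high energy.

\subsection{LNV $\tau$ decays}

For $\tau^-(p)\to\ell^+(p_1)M_1^-(p_2)M_2^-(p_3)$ we factorize the meson currents, as in Ref.~\cite{Quintero}. Let $\tilde f_k=f_{M_k}|V^{\rm CKM}_{M_k}|$ and $s_{ab}=(p_a+p_b)^2$. Crossing Eq.~(\ref{eq:T}) gives, up to a phase,
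\begin{equation}
\mathcal M^\tau=2G_F^2\tilde f_1\tilde f_2\,m_{\ell\tau}\,\bar u(p_1)\bigg[\frac{\slashed p_2\slashed p_3}{s_{12}}+\frac{\slashed p_3\slashed p_2}{s_{13}}+\frac{4\,p_2\cdot p_3}{s_{23}-m_{++}^2}\bigg]P_L\,u(p).
\end{equation}
The last term is of relative order $m_\tau^2/m_{++}^2$, and $H^-$ exchange is similarly small. The HTM rate is therefore the known light-neutrino rate \cite{tau}, which we bound as follows.

The square of the first term, averaged over the $\tau$ spin and over $s_{23}$ at fixed $s_{12}$, is
\begin{equation}
\frac{\big[(s_{12}-m_\ell^2)^2-m_{M_1}^2(s_{12}+m_\ell^2)\big]\big[(m_\tau^2-s_{12})^2-m_{M_2}^2(m_\tau^2+s_{12})\big]}{4s_{12}^3}\leq\frac{m_\tau^4}{4s_{12}} .
\end{equation}
The range of $s_{23}$ is shorter than $m_\tau^2$, and $m_{M_1}^2<s_{12}<m_\tau^2$. Treating the second term in the same way and using $|x+y|^2\leq2|x|^2+2|y|^2$, we get
\begin{equation}
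\Gamma(\tau^-\to\ell^+M_1^-M_2^-)\leq\frac{G_F^4\tilde f_1^2\tilde f_2^2\,|m_{\ell\tau}|^2m_\tau^3}{128\pi^3(1+\delta_{M_1M_2})}\,\ln\frac{m_\tau^4}{m_{M_1}^2m_{M_2}^2}.
\end{equation}
With $\tilde f_\pi=127$ MeV, $\tilde f_K=35.1$ MeV and $|m_{\ell\tau}|=0.45$ eV, the branching ratios for $\pi\pi$, $\pi K$ and $KK$ are below $3.1\times10^{-33}$, $3.6\times10^{-34}$ and $9.1\times10^{-36}$. These limits are about ten orders of magnitude below those of Ref.~\cite{Quintero}.

\subsection{LNV top decays}

\subsubsection{Amplitude and rate}

We treat $t(p)\to b(p_1)\ell_i^+(p_2)\ell_j^+(p_3)W^-(p_4)$ at tree level, with $m_b=m_\ell=0$ and $\Gamma_W$ neglected. Let $Q=p-p_1$ and $J^\mu=\bar u_b\gamma^\mu P_Lu_t$, so that $Q\cdot J=m_t\bar u_bP_Ru_t$.

The quark line emits a virtual $W^+$ or $H^+$. Either one becomes $W^-\ell^+\ell^+$ through a neutrino or through $H^{++}$, and there are no other tree diagrams. The $W^+$ subamplitude is Eq.~(\ref{eq:T}) with $(k,k',q,q')=(p_2,p_3,Q,-p_4)$. Define
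\begin{equation}
u_a=(p_a+p_4)^2,\qquad s=(p_2+p_3)^2,\qquad D=\frac1{s-m_{++}^2}.
\end{equation}
From Eq.~(\ref{eq:L}), the $H^+$ subamplitude is
\begin{equation}
g\cos\beta\,h_{ij}\,\bar u(p_2)\bigg[\frac{(\slashed p_3+\slashed p_4)\slashed\varepsilon^*}{u_3}+\frac{\slashed\varepsilon^*(\slashed p_2+\slashed p_4)}{u_2}+4D\,Q\cdot\varepsilon^*\bigg]P_Lv(p_3).
\end{equation}
By the Dirac equation this equals $g\cos\beta\,h_{ij}\,Q_\mu T^{\mu\nu}\varepsilon^*_\nu$. It is multiplied by $(\sqrt2\tan\beta/v)V_{tb}^*\,Q\cdot J/(Q^2-m_+^2)$. By Eq.~(\ref{eq:mnu}) the angle $\beta$ drops out of the product. Adding the $W^+$ diagrams, we obtain the complete amplitude
\begin{align}
\mathcal M^{\rm top}&=\frac{g^3V_{tb}^*\,m_{ij}}{2\sqrt2}\,E_\mu T^{\mu\nu}\varepsilon_\nu^*,\label{eq:amp}\\
E_\mu&=\frac{J_\mu-Q_\mu\,Q\cdot J/m_W^2}{Q^2-m_W^2}+\frac{Q_\mu\,Q\cdot J}{m_W^2(Q^2-m_+^2)}\nonumber\\
&=\frac{J_\mu-Q_\mu\,Q\cdot J/Q^2}{Q^2-m_W^2}+\frac{Q_\mu\,Q\cdot J}{m_W^2Q^2}\,\frac{m_+^2}{Q^2-m_+^2}.\label{eq:E}
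\end{align}
Scalar widths are included by $m^2\to m^2-im\Gamma$ in $D$ and $E_\mu$.

From here on, kinematic quantities are in units of $m_W$, and
\begin{equation}
r=m_t^2=4.607,\quad z=Q^2,\quad\sigma=u_2+u_3=z+1-s,\quad\omega=u_2u_3,\quad\lambda=\sigma^2-4z .
\end{equation}
The physical region is $1\leq z\leq r$, $\omega\geq z$ and $0\leq s\leq s_0\equiv(\sqrt z-1)^2$.

Only one lepton helicity configuration contributes. Dividing by $\bar uP_Lv$, whose squared modulus is $s$, a single trace gives $T^{\mu\nu}=(\bar uP_Lv)X^{\mu\nu}$, with
\begin{gather}
X^{\mu\nu}=a_+g^{\mu\nu}+a_-F^{\mu\nu},\qquad a_+=\frac\sigma\omega+4D,\qquad a_-=\frac1{u_3}-\frac1{u_2},\nonumber\\
F^{\mu\nu}=\frac2s\big(p_2^\mu p_3^\nu-p_3^\mu p_2^\nu+i\epsilon^{\mu\nu\alpha\beta}p_{2\alpha}p_{3\beta}\big).
\end{gather}
The sign convention for $\epsilon$ does not affect what follows. The matrix $FF^*$ is $+1$ on the plane of $p_2$ and $p_3$, and $-1$ on the orthogonal plane. Both $Q$ and $p_4$ have squared transverse momentum $\kappa^2=(\omega-z)/s$ in that orthogonal plane. It follows that
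\begin{gather}
X_{\mu\nu}X^{*\mu\nu}=4|a_+|^2,\qquad QXp_4=2(1+\sigma D),\nonumber\\
(Xp_4)\cdot(Xp_4)^*=|a_+|^2-a_-^2(1+2\kappa^2),\qquad
(QX)\cdot(QX)^*=z|a_+|^2-a_-^2(z+2\kappa^2).
\end{gather}
Now sum $X^{\mu\nu}X^{*\mu'\nu'}$ over the $W^-$ polarizations. Contracting with $-g_{\mu\mu'}+Q_\mu Q_{\mu'}/z$ and with $Q_\mu Q_{\mu'}$ gives, respectively,
\begin{align}
R_T&=2|a_+|^2+2a_-^2+2\Big(1+\frac1z\Big)\kappa^2a_-^2+\frac4z|1+\sigma D|^2,\nonumber\\
R_L&=z\big(a_-^2-|a_+|^2\big)+2\kappa^2a_-^2+4|1+\sigma D|^2 .\label{eq:R}
\end{align}
Define $I_{T,L}(z)=\int du_2\,du_3\;s\,R_{T,L}$.

The transverse and longitudinal parts of Eq.~(\ref{eq:E}) do not interfere after integration over the $W\ell\ell$ phase space at fixed $Q$. The same two contractions of the spin-averaged quark tensor are $(r-z)(r+2z)/(2z)$ and $r(r-z)/2$, and the transverse product carries a factor $1/3$. The phase space is
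\begin{equation}
d\Phi_4=\frac{dz}{2\pi}\,\frac{r-z}{8\pi r}\,\frac{du_2\,du_3}{128\pi^3z}.
\end{equation}
Dividing by $\Gamma(t\to bW)=g^2|V_{tb}|^2(r-1)^2(r+2)/(64\pi m_t^3)$, we find
\begin{equation}\label{eq:master}
\BR_{ij}=\frac{\mathcal N}{1+\delta_{ij}}\frac{|m_{ij}|^2}{m_W^2}(K_T+K_L),\qquad
\mathcal N=\frac{g^4}{2^{10}\pi^4(r-1)^2(r+2)}=2.12\times10^{-8},
\end{equation}
where
\begin{gather}
K_T=\int_1^rdz\,\frac{(r-z)^2(r+2z)}{3z^2(z-1)^2}\,I_T,\qquad K_L=\int_1^r\frac{dz}z\,P_+\,G,\nonumber\\
G(z)=\frac{r(r-z)^2}{z^2}\,I_L,\qquad P_+(z)=\Big|1-\frac z{m_+^2-im_+\Gamma_+}\Big|^{-2}.\label{eq:K}
\end{gather}
We write $\BR$ for the sum over the six flavor channels. It is obtained by replacing $|m_{ij}|^2/(1+\delta_{ij})$ with $\mb^2/2$, so it does not depend on the mixing angles or phases.

\subsubsection{Heavy scalars}

For $D=0$, marked by a superscript $0$, the Dalitz integrals are (see the Appendix)
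\begin{equation}\label{eq:I0}
I_T^0=\frac{12N_1}z+4\Big(1+\frac1z\Big)N_3,\qquad I_L^0=4(N_1-zN_2+N_3).
\end{equation}
Here, with $L=\ln z$,
\begin{align}
N_1&=\tfrac16(z-1)(z^2+10z+1)-z(z+1)L,\nonumber\\
N_2&=(z+1)(\Lambda-2L)+4(z-1),\nonumber\\
N_3&=\tfrac12(z^2+6z+1)L-2(z^2-1)+z\Lambda,\nonumber\\
\Lambda&=\int_0^Ldx\,x\tanh\frac x2=2\,\mathrm{Li}_2(-z)+2L\ln(1+z)-\frac{L^2}2+\frac{\pi^2}6 .
\end{align}
Table~\ref{tab:I} lists values from which the remaining one-dimensional integrals can be checked. When both scalars decouple, $P_+=1$, $K_T^0=0.426$ and $K_L^0=0.054$. Then
\begin{equation}\label{eq:dec}
\BR_{ij}=\frac{1.6\times10^{-30}}{1+\delta_{ij}}\,\Big|\frac{m_{ij}}{\rm eV}\Big|^2 .
\end{equation}

\begin{table}
\caption{The functions in Eqs.~(\ref{eq:I0}) and (\ref{eq:Gbar}).}\label{tab:I}
\begin{ruledtabular}
\begin{tabular}{cccccccc}
$z$&1.5&2.0&2.5&3.0&3.5&4.0&4.5\\ \hline
$I_T^0$&0.00273&0.0478&0.225&0.636&1.379&2.547&4.221\\
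$I_L^0$&0.00003&0.0018&0.0167&0.0755&0.233&0.566&1.178\\
$\bar G$&0.002&0.087&0.55&1.66&3.14&3.49&0.44
\end{tabular}
\end{ruledtabular}
\end{table}

For finite $m_{++}$ we use $\mathrm{Re}\,D=-(m_{++}^2-s)|D|^2$ in Eq.~(\ref{eq:R}):
\begin{align}
R_T-R_T^0&=\frac{4|D|^2}z\Big[\sigma^2+8z-2\sigma(m_{++}^2-s)\Big(1+\frac{2z}\omega\Big)\Big],\nonumber\\
R_L-R_L^0&=4|D|^2\Big[\lambda-2\sigma(m_{++}^2-s)\frac{\omega-z}\omega\Big].\label{eq:dR}
\end{align}
At fixed $s$, the variable $\eta=u_3-u_2$ runs over $[-\sqrt\lambda,\sqrt\lambda]$, with $du_2du_3=ds\,d\eta/2$ and $\omega=(\sigma^2-\eta^2)/4$. Thus $\omega\leq\sigma^2/4$, and the mean of $\omega-z$ is $\lambda/6$. For $m_{++}^2\geq s$, the means of the two brackets are therefore at most
\begin{equation}
(\sigma^2+8z)\Big[1-\frac{2(m_{++}^2-s)}\sigma\Big]\qquad\text{and}\qquad\lambda\Big[1-\frac{4(m_{++}^2-s)}{3\sigma}\Big].
\end{equation}
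Both are nonpositive if $m_{++}^2\geq s+3\sigma/4$. On the whole phase space $s+3\sigma/4\leq r+1-\sqrt r/2$, which is less than $r$ because $m_t>2m_W$. Hence \emph{a doubly-charged Higgs boson heavier than the top quark can only lower the rate.}

If also $m_+\geq m_t$, then $P_+\leq r^2/(r-z)^2$, and so $K_L\leq r^3\int_1^rdz\,I_L^0/z^3=1.34$. We conclude that, for every $v_\Delta$,
\begin{equation}\label{eq:bound1}
\BR\leq2.9\times10^{-30}\Big(\frac{\mb}{\rm eV}\Big)^2\qquad(m_+,\,m_{++}\geq m_t).
\end{equation}

This is more than 22 orders of magnitude below the value $10^{-7}$ of Ref.~\cite{Quintero}. Most of the difference comes from Eq.~(\ref{eq:mnu}): the $\mu\mu$ benchmark of that work, $h_{\mu\mu}=2$ and $v_\Delta=3$ GeV at $m_{++}=400$ GeV, implies $m_{\mu\mu}=8.5$ GeV.\footnote{Keeping only the diagram of Ref.~\cite{Quintero}, we find $K_T+K_L\simeq4.9/m_{++}^4$ at large $m_{++}$, or $\BR_{\mu\mu}\simeq10^{-12}$ at this benchmark. We have not reproduced the larger value quoted there. Our normalization has two checks. The $|a_+|^2$ term is normalized as in Eq.~(12) of Ref.~\cite{BarShalom}, and the double pole of Eq.~(\ref{eq:master}) factorizes into two-body rates, as shown below Eq.~(\ref{eq:pole}).}

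\subsubsection{Resonant singly-charged Higgs boson}

We now allow any $m_+$ and assume only $m_{++}\geq m_t-m_W=92.1$ GeV. This includes the whole mass range of Ref.~\cite{Quintero}. In our units $m_{++}^2\geq s_1\equiv(\sqrt r-1)^2\geq s$, so the interference terms in Eq.~(\ref{eq:dR}) are nonpositive and
\begin{equation}
I_L\leq I_L^0+4\int_0^{s_0}ds\,\frac{s\,\lambda^{3/2}}{(s_1-s)^2}.
\end{equation}
Put $s=s_0y$ and $\xi=s_0/s_1\leq1$. The inequalities $\lambda\leq(\sqrt z+1)^2(s_0-s)$ and $1-\xi y\geq(1-y)^\xi$ reduce the integral to a beta function, giving
\begin{equation}\label{eq:Gbar}
G\leq\bar G(z)\equiv\frac{r(r-z)^2}{z^2}\bigg[I_L^0+\frac{16(z-1)^3\xi^2}{(5-4\xi)(7-4\xi)}\bigg].
\end{equation}
This explicit function has its maximum, $3.66$, at $z\simeq3.84$.

The $H^+$ pole can be bounded without the narrow-width approximation. Let $\tan\theta=\Gamma_+/m_+$. The Appendix shows that, for every $m_+$,
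\begin{equation}\label{eq:BW}
\int_1^r\frac{dz}z\,P_+\leq\pi\cot\theta+\ln\frac r{\sin\theta}.
\end{equation}
The right side decreases with $\theta$, so we may insert the smallest width allowed by Eq.~(\ref{eq:AMGM}). The first term is then $4\pi^2v^2/(\mb m_\tau)>10^{15}$, and the logarithm is below 40. The transverse part is negligible too. Indeed $(r-z)|D|\leq(\sqrt r+1)/(\sqrt r-1)$ everywhere, which with $\lambda\leq(z-1)^2$ gives $K_T<10^2$. Using $G<3.7$ in Eq.~(\ref{eq:master}), we obtain our main bound:
\begin{equation}\label{eq:bound2}
\BR\leq\frac{3.7\,g^2}{128\pi^2(r-1)^2(r+2)}\,\frac{\mb}{m_\tau}=8.2\times10^{-15}\,\frac{\mb}{\rm eV}
\qquad(m_{++}\geq m_t-m_W).
\end{equation}
It holds for every $m_+$ and $v_\Delta$.

The first power of $\mb$ cannot be improved, even though the amplitude is proportional to $m_{ij}$. For a narrow $H^+$ with $1<m_+^2<r$, Eq.~(\ref{eq:K}) gives $K_L=\pi G(m_+^2)\,m_+/\Gamma_+$. For a degenerate triplet the cascades are closed, and $\Gamma_+$ is smallest at $\tan^2\beta=\mb/\mu_+$, that is, at $v_\Delta$ of order 1 MeV. Therefore
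\begin{equation}\label{eq:max}
\max_{v_\Delta}\BR=\frac{g^2\,G(m_+^2)}{128\pi^2(r-1)^2(r+2)}\,\frac{\mb}{\mu_+}.
\end{equation}
At $m_+=m_{++}\simeq145$ GeV, Eq.~(\ref{eq:R}) gives $I_L=0.13$ and $G=0.10$. The maximum is then $2.3\times10^{-16}(m_\tau/\mu_+)(\mb/{\rm eV})$. It lies within a factor of about $36\,\mu_+/m_\tau$ of Eq.~(\ref{eq:bound2}), whose coefficient we do not claim is optimal. This example shows what the model can produce. We do not claim that it survives direct searches.

\subsubsection{Resonant doubly-charged Higgs boson}

For $43\ {\rm GeV}\leq m_{++}<m_t-m_W$ the pole of $D$ is accessible when $z>z_0\equiv(1+m_{++})^2$. Here we use the narrow-width approximation. Let $B_{\ell\ell}=\BR(H^{++}\to\ell^+\ell^+)$. Substituting $|D|^2\to\pi\delta(s-m_{++}^2)/(m_{++}\Gamma_{++})$ in Eq.~(\ref{eq:dR}) gives
\begin{equation}\label{eq:pole}
\BR=\frac{g^2\sin^2\beta\,B_{\ell\ell}}{16\pi^2(r-1)^2(r+2)}\int_{z_0}^rdz\,\frac{(r-z)^2\sqrt\lambda}{z^3}\bigg[\frac{(r+2z)(\lambda+12z)}{3(z-1)^2}+r\lambda P_+\bigg].
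\end{equation}
If $z_0<m_+^2<r$, the pole of $P_+$ turns this into $\BR(t\to bH^+)\,\BR(H^+\to W^-H^{++})\,B_{\ell\ell}$, with the two-body rates that follow directly from Eq.~(\ref{eq:L}):
\begin{gather}
\BR(t\to bH^+)=\tan^2\beta\;k(m_+^2),\qquad k(z)=\frac{r(r-z)^2}{(r-1)^2(r+2)},\nonumber\\
\Gamma(H^+\to W^-H^{++})=\frac{g^2\cos^2\beta\;\lambda^{3/2}}{16\pi m_+^3}.
\end{gather}
The product is at most $\tan^2\beta\,k(z_0)B_{\ell\ell}$. For all other $m_+$, the Appendix shows that Eq.~(\ref{eq:pole}) is below $0.013\sin^2\beta\,k(z_0)B_{\ell\ell}$. By Eq.~(\ref{eq:AMGM}), to percent accuracy,
\begin{equation}\label{eq:bound3}
\BR\leq k(z_0)\,\frac{\mb}{2\mu_{++}} .
\end{equation}
The only other resonant term is an $H^+$ pole below $z_0$. It is covered by Eq.~(\ref{eq:Gbar}) with $\xi=1$, which gives $G<61$ and adds at most $1.4\times10^{-13}\,\mb/{\rm eV}$.

Finally, the same cascade proceeds with a virtual $W^-$ whenever $m_{++}<m_+<m_t$. It gives the same visible particles, and Eq.~(\ref{eq:AMGM}) bounds it by
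\begin{equation}\label{eq:bound4}
\BR(t\to bH^+\to bf\bar f'H^{++}\to bf\bar f'\ell^+\ell^+)\leq k(m_+^2)\,\frac{\mb}{2\mu_{++}} .
\end{equation}
This bound is attained at $\sin^2\beta=\mb/\mu_{++}$ once the mass splitting exceeds a few GeV, because the cascade then dominates the $H^+$ width \cite{cascade}. Table~\ref{tab:bounds} evaluates Eqs.~(\ref{eq:bound3}) and (\ref{eq:bound4}) using Eq.~(\ref{eq:mu}) and $k(m_+^2)\leq k(m_{++}^2)$.

\begin{table}
\caption{Upper bounds on flavor-summed LNV top branching ratios, valid for every $v_\Delta$, with $\mb$ in eV. Only the first row restricts $m_+$. The last four rows use the narrow-width approximation.}\label{tab:bounds}
\begin{ruledtabular}
\begin{tabular}{llcc}
Decay&Scalar masses&Bound&At $\mb=0.78$ eV\\ \hline
$t\to b\ell^+\ell^+W^-$&$m_+,m_{++}\geq m_t$&$2.9\times10^{-30}\,\mb^2$&$1.8\times10^{-30}$\\
&$m_{++}\geq m_t-m_W$&$8.2\times10^{-15}\,\mb$&$6.4\times10^{-15}$\\
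&$m_{++}\geq84$ GeV&$3.2\times10^{-11}\,\mb$&$2.5\times10^{-11}$\\
&$m_{++}\geq43$ GeV&$6.6\times10^{-9}\,\mb$&$5.2\times10^{-9}$\\
Cascade of Eq.~(\ref{eq:bound4})&$m_{++}\geq m_t-m_W$&$1.5\times10^{-9}\,\mb$&$1.2\times10^{-9}$\\
&$m_{++}\geq43$ GeV&$2.4\times10^{-8}\,\mb$&$1.9\times10^{-8}$
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Conclusions}\label{sec:conc}

We have obtained the complete tree-level amplitude and rate for $t\to b\ell^+\ell^+W^-$ in the HTM. With heavy scalars the decay is driven by light-neutrino exchange, $H^{++}$ interferes destructively, and the branching ratio is below $2\times10^{-30}$. The LNV $\tau$ decays are also governed by neutrino exchange and lie below $4\times10^{-33}$. A scalar resonance changes the largest top rate from quadratic to linear in the neutrino mass. Even so, the branching ratio stays below $7\times10^{-15}$ for $m_{++}\geq m_t-m_W$.

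The high-luminosity LHC will produce about $10^{10}$ top quarks, so a signal in this four-body channel could not come from such a triplet. The bounds assume that the triplet is the only source of neutrino mass. They do not apply when another contribution cancels it \cite{Chao}.

\appendix*
\section{Integrals}

\emph{Equation (\ref{eq:I0}).} At $D=0$, Eq.~(\ref{eq:R}) reads
\begin{equation}
R_T^0=\frac4{u_2^2}+\frac4{u_3^2}+\frac4z+2\Big(1+\frac1z\Big)\kappa^2a_-^2,\qquad R_L^0=4\Big(1-\frac z\omega\Big)+2\kappa^2a_-^2 .
\end{equation}
Write $[f]=\int du_2du_3\,f$. The region is symmetric under $u_2\leftrightarrow u_3$. For $1\leq u_3\leq z$, the variable $u_2$ runs from $z/u_3$ to $z+1-u_3$, an interval of length $d=(u_3-1)(z-u_3)/u_3$. On it, $s$ integrates to $d^2/2$ and $\omega-z$ to $u_3d^2/2$. Hence
\begin{gather}
[1]=\tfrac12(z^2-1)-zL,\qquad[1/u_3]=(z+1)L-2(z-1),\qquad[s]=z\,[s/u_3^2]=N_1,\nonumber\\
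[(\omega-z)/u_3^2]=\tfrac12(z^2+4z+1)L-\tfrac32(z^2-1).
\end{gather}
Also $[1/\omega]=\int_1^z(du/u)\ln\{u(z+1-u)/z\}$ vanishes at $z=1$ and has derivative $L\tanh(L/2)$ with respect to $L$, so it equals $\Lambda$. It follows that $[s/\omega]=N_2$ and $[s\kappa^2a_-^2]=2N_3$, which gives Eq.~(\ref{eq:I0}).

\emph{Equation (\ref{eq:BW}).} Put $y=z/|m_+^2-im_+\Gamma_+|$ and $c=\cos\theta$. Then $P_+=1/q(y)$ with $q=y^2-2cy+1\geq\sin^2\theta$, and
\begin{equation}
\frac1{yq}=\frac1y+\frac cq-\frac{q'}{2q}.
\end{equation}
Integrate from $y_1$ to $y_2=ry_1$. The first term gives $\ln r$ and the second at most $\pi\cot\theta$. The third gives $\frac12\ln\{q(y_1)/q(y_2)\}$. This is negative if $y_1>c$. Otherwise $q(y_1)\leq1$, and it is at most $\ln(1/\sin\theta)$.

\emph{Equation (\ref{eq:pole}) with a virtual $H^+$.} Let $\delta=r-z_0$. For $m_{++}\geq43$ GeV we have $z_0\geq2.35$ and $\delta\leq2.26$. We use $\lambda\leq(z-1)^2$ in the first term of the integral. The factor multiplying $(r-z)^2$ is then a decreasing function of $z$, below $5.32$, so this term is below $4.1\,\delta^2$.

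In the second term we use $\lambda\leq z(z-z_0)$. If $m_+^2\geq r$, then $P_+\leq r^2/(r-z)^2$, and the term is at most $\frac25r^3z_0^{-3/2}\delta^{5/2}<16.4\,\delta^2$. If $m_+^2\leq z_0$, then $P_+\leq z_0^2/(z-z_0)^2$ for a narrow $H^+$, and the term is at most $\frac{16}{15}r\sqrt{z_0}\,\delta^{5/2}<11.4\,\delta^2$. The integral is thus below $21\,\delta^2$, and $21g^2/(16\pi^2r)<0.013$ gives the stated bound.

\end{document}
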